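\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\let\defn\textbf
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Contractive representations of digraph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph algebra, or finite-dimensional CSL algebra, is an algebra of matrices containing the diagonal; it is determined by a finite preorder $P$. We classify the digraph algebras all of whose contractive representations are completely contractive, i.e., have $*$-dilations. This property holds iff $P$ excludes four minors with at most six points, iff the Dedekind--MacNeille completion of $P$ is dismantlable and each of its new elements, other than the top and bottom, has exactly two lower and two upper covers, all in $P$. These conditions can be tested in polynomial time. When they fail, there is $c>1$ such that for every $k$, some finite-dimensional $k$-contractive representation has completely bounded norm at least $c$.
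\end{abstract}

\section{Introduction}
\label{sec:intro}

We study a question in dilation theory whose answer turns out to be order-theoretic. For a nonempty finite preordered set $P$, the \defn{digraph algebra} of $P$ is
\[
\cA(P):=\operatorname{span}\{e_{yx}\mid x\le y\}\subseteq B(\ell^2(P)),
\]
where the $e_{yx}$ are the matrix units. Every algebra of complex matrices containing the diagonal has this form. A representation $\rho$ of $\cA(P)$ on a Hilbert space (always unital) is called
\begin{itemize}
\item \defn{locally contractive}, if $\|\rho(e_{yx})\|\le1$ for all $x\le y$;
\item \defn{$k$-contractive}, if $\|\mathrm{id}_{M_k}\otimes\rho\|\le1$, and \defn{contractive} if this holds for $k=1$;
\item \defn{completely contractive}, if $\|\rho\|_\cb:=\sup_k\|\mathrm{id}_{M_k}\otimes\rho\|\le1$.
\end{itemize}
A locally contractive representation is the same thing as a commutative diagram of contractions $T_{yx}:H_x\to H_y$ of shape $P$. By Arveson's theorem \cite{A}, it is completely contractive iff it has a $*$-dilation. Concretely, this means that the $H_x$ can be placed in a common Hilbert space so that each $T_{yx}$ becomes the orthogonal projection from $H_x$ to $H_y$.

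For instance, let $\bK_{m,n}$ be the poset consisting of an $m$-element antichain lying entirely below an $n$-element antichain. The scalars $1,1,1,-1$ form a diagram of shape $\bK_{2,2}$ with no dilation. But the corresponding representation is not even contractive, so this obstruction is already detected by the norm of $\cA(\bK_{2,2})$. One would like to know when all obstructions are detected in this way.

\begin{question}
For which $P$ is every contractive representation of $\cA(P)$ completely contractive?
\end{question}

The answer is positive for chains \cite{MM}, \cite{PPW}. Paulsen and Power \cite{PP} showed that it is positive for products of two chains and negative for products of three nontrivial chains, in analogy with And\^o's theorem and Parrott's example. Davidson, Paulsen and Power \cite{DPP} gave a positive answer for tree algebras; see also Muhly and Solel \cite{MS}. The closest earlier result is that of Davidson \cite{D}, who proved that every \emph{locally} contractive representation is completely contractive exactly when the digraph is \emph{interpolating}. This was extended to limit algebras by Donsig \cite{Do}; for related work on commutant lifting, see \cite{DK}. Davidson's condition is sufficient but not necessary for a positive answer to the Question, as $\bK_{2,2}$ shows. To our knowledge the general case has remained open.

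We answer the Question, and show that a negative answer is always negative in a strong sense. Put
\[
\alpha_k(P):=\sup\{\|\rho\|_\cb\mid \rho\text{ is a finite-dimensional $k$-contractive representation of }\cA(P)\},
\]
so that $\alpha_1(P)\ge\alpha_2(P)\ge\dotsb\ge1$. Let $\bC_6$ be the poset of nonempty proper subsets of a three-element set. Let $\bS_n$ be the poset on $\{1,\dotsc,n\}$ in which $i$ is strictly below $j$ iff $j-i\ge2$; thus $\cA(\bS_n)$ consists of the lower triangular matrices whose first subdiagonal vanishes. An \defn{interpolant} for $a_1,a_2\le b_1,b_2$ in $P$ is an element $z\in P$ with $a_1,a_2\le z\le b_1,b_2$.

\begin{theorem}
\label{thm:main}
For a nonempty finite preordered set $P$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every contractive representation of $\cA(P)$ is completely contractive.
\item[(ii)] $\alpha_k(P)\to1$ as $k\to\infty$.
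\item[(iii)] None of $\bC_6$, $\bK_{3,2}$, $\bK_{2,3}$, $\bS_6$ is a minor of $P$ (Definition~\ref{defn:minor}).
\item[(iv)] $P$ has the following three properties.
\begin{enumerate}
\item[(a)] $P$ contains no crown (Definition~\ref{defn:crown}).
\item[(b)] If $a_1,a_2,a_3\le b_1,b_2$, then $a_i,a_j\le b_1,b_2$ has an interpolant for some $i\ne j$; and the same holds with the order reversed.
\item[(c)] If $a_1,a_2\le b_1,b_2$ has no interpolant, then every common lower bound of $b_1,b_2$ is below every common upper bound of $a_1,a_2$.
\end{enumerate}
\item[(v)] The Dedekind--MacNeille completion of $P$ is dismantlable, and each of its gaps (Definition~\ref{defn:gap}) has exactly two lower covers and exactly two upper covers, all in $P$.
\end{enumerate}
\end{theorem}

In particular, if contractivity does not imply complete contractivity for $\cA(P)$, then neither does $k$-contractivity for any $k$. Condition (iv) also makes the Question decidable in polynomial time.

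Section~\ref{sec:prelims} collects background on dilations and lattices. Section~\ref{sec:minors} contains the combinatorial implications (iii)$\implies$(iv)$\implies$(v). In Section~\ref{sec:amalgam} we prove (v)$\implies$(i), by extending a diagram to the completion and then amalgamating Hilbert spaces one at a time. In Section~\ref{sec:obstructions} we build representations from expanders for each excluded minor, which gives (ii)$\implies$(iii). Section~\ref{sec:decidability} gives the algorithm and some examples.

\section{Preliminaries}
\label{sec:prelims}

Hilbert spaces are complex and may be zero. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, both with respect to the unnormalized trace. Our references are \cite{P} for completely bounded maps and \cite{DP} for ordered sets.

A subset $C\subseteq P$ is \defn{convex} if $x\le y\le z$ and $x,z\in C$ imply $y\in C$. The \defn{convex hull} of a set consists of the elements lying above some member and below some member of it. A subset is \defn{connected} if it is nonempty and its comparability graph is connected.

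\subsection{Diagrams and dilations}

\begin{definition}
A \defn{system} $T$ over $P$ consists of Hilbert spaces $H_x$ and bounded operators $T_{yx}:H_x\to H_y$ for $x\le y$, with $T_{xx}=1$. It is a \defn{diagram} if $T_{zy}T_{yx}=T_{zx}$ for all $x\le y\le z$. A \defn{dilation} of $T$ is a family of operators $V_x:H_x\to K$ into a Hilbert space $K$ such that
\[
V_y^*V_x=T_{yx}\qquad\text{for all }x\le y.
\]
(So each $V_x$ is an isometry.) We call $T$ \defn{$m$-locally dilatable} if for all subspaces $E_x\subseteq H_x$ of dimension at most $m$, the system obtained by compressing each $T_{yx}$ to an operator $E_x\to E_y$ has a dilation.
\end{definition}

A diagram $T$ gives a representation $\rho_T$ of $\cA(P)$ on $\bigoplus_xH_x$, where $\rho_T(e_{yx})$ has $T_{yx}$ as its $(y,x)$ block and zeros elsewhere. Every contractive representation $\rho$ arises in this way from a diagram of contractions, since the $\rho(e_{xx})$ are contractive idempotents, hence orthogonal projections, with sum $1$.

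\begin{lemma}
\label{lem:local}
If a diagram $T$ is $2k$-locally dilatable, then $\rho_T$ is $k$-contractive. In particular, if $T$ has a dilation, then $\rho_T$ is completely contractive.
\end{lemma}
\begin{proof}
Let $a\in M_k\otimes\cA(P)$ and $\xi,\eta\in\C^k\otimes\bigoplus_xH_x$. Choose $E_x\subseteq H_x$ of dimension at most $2k$ with $\xi,\eta\in\C^k\otimes\bigoplus_xE_x$, and a dilation $V_x:E_x\to K$ of the compressed system. Then $V:=1_k\otimes\bigoplus_xV_x$ is an isometry into $\C^k\otimes\ell^2(P)\otimes K$, and
\[
\langle(\mathrm{id}\otimes\rho_T)(a)\xi,\eta\rangle=\langle(a\otimes1_K)V\xi,V\eta\rangle.\qedhere
\]
\end{proof}

For the converse direction we use the extension and factorization theorems of Wittstock, Haagerup and Paulsen \cite[Theorems 8.2 and 8.4]{P}, in the following form.

\begin{theorem}
\label{thm:factor}
Let $E\subseteq M_n$ be a subspace and $\Phi:E\to B(H,H')$ be linear with $\|\Phi\|_\cb\le c$. Then there are a Hilbert space $K$ and operators $V:H\to\C^n\otimes K$ and $U:H'\to\C^n\otimes K$, of norm at most $\sqrt c$, such that $\Phi(a)=U^*(a\otimes1)V$ for $a\in E$.
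\end{theorem}

\begin{corollary}
\label{cor:approx}
Let $T$ be a diagram with $\|\rho_T\|_\cb\le1+\varepsilon$, where $0\le\varepsilon\le1$. Then there are operators $V_x:H_x\to K$ with $\|V_y^*V_x-T_{yx}\|\le2\sqrt\varepsilon$ for all $x\le y$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:factor} to $\rho_T$, and let $U_x,V_x:H_x\to K$ be the $(x,x)$ blocks of $U,V$. Then $T_{yx}=U_y^*V_x$. In particular $U_x^*V_x=1$, whence $(U_x-V_x)^*(U_x-V_x)\le2\varepsilon$. So $\|(V_y-U_y)^*V_x\|\le\sqrt{2\varepsilon(1+\varepsilon)}\le2\sqrt\varepsilon$.
\end{proof}

\subsection{Completions and dismantlable lattices}

Let $P$ be a finite poset. Its \defn{Dedekind--MacNeille completion} $L(P)\supseteq P$ is the finite lattice, unique up to isomorphism, in which each element is both the join of the elements of $P$ below it and the meet of those above it. When $P$ is only preordered, we first replace it by the poset $P_0\subseteq P$ obtained by choosing one element from each equivalence class.

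\begin{definition}
\label{defn:gap}
A \defn{gap} is an element of $L(P)\setminus P$ other than the least element $0$ and the greatest element $1$ of $L(P)$.
\end{definition}

\begin{definition}
\label{defn:crown}
A \defn{crown} in a preordered set is a family $a_i,b_i$ ($i\in\mathbb Z/n$), where $n\ge3$, such that $a_i\le b_j$ iff $j\in\{i-1,i\}$. (It follows that these $2n$ elements are distinct and satisfy no other nontrivial relations.)
\end{definition}

A finite lattice $L$ is \defn{dismantlable} if $|L|=1$, or if $L\setminus\{z\}$ is a dismantlable sublattice for some $z$. Such a $z$ has at most one lower cover, since it would be the join of any two, and likewise at most one upper cover.

\begin{theorem}[Kelly--Rival \cite{KR}, Ajtai \cite{Aj}]
\label{thm:KR}
A finite lattice is dismantlable iff it contains no crown.
\end{theorem}

\section{Excluded minors}
\label{sec:minors}

Diagrams can be pulled back along order-preserving maps, and extended by zero from convex subsets. The following notion combines these two operations.

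\begin{definition}
\label{defn:minor}
A finite poset $Q$ is a \defn{minor} of $P$ if there are a convex set $C\subseteq P$, an order-preserving map $\varphi:C\to Q$, and connected sets $F_s\subseteq\varphi^{-1}(s)$ for $s\in Q$, such that whenever $s<s'$ in $Q$, some element of $F_s$ is below some element of $F_{s'}$.
\end{definition}

In particular, if an order-preserving map $C\to Q$ has an order-preserving section, then $Q$ is a minor, with each $F_s$ a singleton.

\begin{proposition}
\label{prop:minors}
If none of $\bC_6,\bK_{3,2},\bK_{2,3},\bS_6$ is a minor of $P$, then $P$ satisfies (a), (b), (c) of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
(a): Suppose $(a_i,b_i)_{i\in\mathbb Z/n}$ is a crown, with convex hull $C$. For $x\in C$, the set $\{i\mid a_i\le x\}$ has the form $\{j\}$ or $\{j,j+1\}$. Sending $x$ to $a_j$ or $b_j$ accordingly gives an order-preserving retraction of $C$ onto the crown. Now collapse the connected set $\{a_3,b_3,\dotsc,b_{n-1},a_n\}$ (just $\{a_3\}$ if $n=3$) to a point. The composite exhibits $\bC_6$ as a minor.

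(b): Suppose $a_1,a_2,a_3\le b_1,b_2$ is a counterexample, with convex hull $C$. If $x\in C$ is below both $b_1,b_2$, then it is above exactly one $a_i$; send it to that $a_i$. Otherwise it is below exactly one $b_j$; send it to that $b_j$. This is an order-preserving retraction onto a copy of $\bK_{3,2}$. The dual case gives $\bK_{2,3}$.

(c): Suppose that $a_1,a_2\le b_1,b_2$ has no interpolant, that $p\le b_1,b_2$ and $a_1,a_2\le q$, and that $p\not\le q$. Apply (b) to $a_1,a_2,p\le b_1,b_2$. After possibly exchanging $a_1,a_2$, we get $x_3$ with $a_1,p\le x_3\le b_1,b_2$. Dually, after possibly exchanging $b_1,b_2$, we get $x_4$ with $a_1,a_2\le x_4\le q,b_2$. Put
\[
x_1:=a_1,\qquad x_2:=a_2,\qquad x_5:=b_1,\qquad x_6:=b_2.
\]
Then $i\mapsto x_i$ is an order-preserving map $\bS_6\to P$, and $x_3\not\le x_4$. Let $C$ be the convex hull of its image. Call $x\in C$ \emph{low} if $x\le x_5,x_6$, and \emph{high} otherwise. A low element is above exactly one of $x_1,x_2$, and a high element is below exactly one of $x_5,x_6$. Define
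\[
\varphi(x):=\begin{cases}
1&x\text{ low},\ x\ge x_1,\ x\not\ge x_3,\\
2&x\text{ low},\ x\ge x_2,\\
3&x\text{ low},\ x\ge x_3,
\end{cases}
\qquad
\varphi(x):=\begin{cases}
4&x\text{ high},\ x\le x_6,\ x\not\ge x_3,\\
5&x\text{ high},\ x\le x_5,\\
6&x\text{ high},\ x\le x_6,\ x\ge x_3.
\end{cases}
\]
Since $x_1,x_2,x_3$ are low, $x_4,x_5,x_6$ are high, and $x_1\le x_4\not\ge x_3$, we have $\varphi(x_i)=i$.

Let $x\le y$ in $C$. If both are low or both are high, then either $\varphi(x)=\varphi(y)$ or $(\varphi(x),\varphi(y))$ is $(1,3)$ or $(4,6)$. Otherwise $x$ is low and $y$ is high. The only pair in $\{1,2,3\}\times\{4,5,6\}$ which is unrelated in $\bS_6$ is $(3,4)$, and it does not occur because $x\ge x_3$ implies $y\ge x_3$. So $\varphi$ is order-preserving, and $\bS_6$ is a minor.
\end{proof}

Conditions (a), (b), (c) are unchanged on passing to $P_0$, so for the rest of this section we take $P$ to be a poset.

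\begin{lemma}
\label{lem:crown}
If $P$ contains no crown, then neither does $L(P)$, and every gap can be written both as $a_1\vee a_2$ and as $b_1\wedge b_2$ with $a_i,b_j\in P$.
\end{lemma}
\begin{proof}
Suppose $L(P)$ contains a crown, and choose one, $(a_i,b_i)_{i\in\mathbb Z/n}$, with as few elements outside $P$ as possible. By symmetry and duality we may assume $a_1\notin P$. Since $a_1\not\le b_2$, there is $p\in P$ with $p\le a_1$ and $p\not\le b_2$. As $p\le b_n$, there is a least $j\in\{3,\dotsc,n\}$ with $p\le b_j$. Then $p,a_2,\dotsc,a_j$ and $b_1,\dotsc,b_j$ form a crown with fewer elements outside $P$, a contradiction.

Write a gap as an irredundant join $x_1\vee\dotsb\vee x_n$ of elements of $P$; necessarily $n\ge2$. Put $y_j:=\bigvee_{i\ne j}x_i$, so that $x_i\le y_j$ iff $i\ne j$. If $n\ge3$, then $x_1,x_2,x_3$ and $y_3,y_1,y_2$ form a crown. So $n=2$. The statement about meets is dual.
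\end{proof}

\begin{proposition}
If $P$ satisfies (a), (b), (c), then it satisfies (v) of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
The lattice $L(P)$ is dismantlable by Lemma~\ref{lem:crown} and Theorem~\ref{thm:KR}. Let $h=b_1\wedge b_2$ be a gap, where $b_1,b_2\in P$. By duality it is enough to consider its lower covers.

Suppose a lower cover $g$ of $h$ is not in $P$. Then $g\ne0$, since some element of $P$ is below $h$. So $g$ is a gap, say $g=a_1\vee a_2$ with $a_1,a_2\in P$. An interpolant for $a_1,a_2\le b_1,b_2$ would lie strictly between $g$ and $h$, so there is none. By (c), every element of $P$ below $h$ is below every element of $P$ above $g$. This means $h\le g$, a contradiction.

Thus all lower covers of $h$ are in $P$. There are at least two, since $h\ne0$ is a join of smaller elements. If there were three, then by (b), two of them would lie below some $z\in P$ with $z\le b_1\wedge b_2=h$, which would force $z=h$.
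\end{proof}

We have now established (iii)$\implies$(iv)$\implies$(v).

\section{Amalgamating Hilbert spaces}
\label{sec:amalgam}

The first two results of this section are the building blocks for (v)$\implies$(i), and we do not claim them as new. The first is a lattice-theoretic form of the positive half of Davidson's theorem \cite{D}. The second amounts to the case $P=\bK_{2,2}$; for cycle algebras, see \cite{DPP}, \cite{D}. We include short proofs of both. (An inductive amalgamation similar to the first proof is used in \cite[\S4]{C}, for diagrams in abstract categories over a different class of posets.)

\begin{proposition}
\label{prop:dismantle}
Every diagram of contractions $T$ over a dismantlable lattice $L$ has a dilation.
\end{proposition}
\begin{proof}
We induct on $|L|$, the case $|L|=1$ being trivial. Let $L\setminus\{z\}$ be a dismantlable sublattice, and let $V_x:H_x\to K$ ($x\ne z$) be a dilation of the restriction of $T$ to it. Let $z_-,z_+$ be the lower and upper covers of $z$, and write $H_\pm,V_\pm$ for the associated spaces and isometries. Put $R:=T_{zz_-}$ and $S:=T_{z_+z}$. If one of the covers does not exist, take the corresponding space and operators to be zero.

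Define isometries of $H_-,H_z,H_+$ into $K':=H_z\oplus H_-\oplus H_+$ by
\[
W_-\xi:=(R\xi,(1-R^*R)^{1/2}\xi,0),\qquad
W_z\xi:=(\xi,0,0),\qquad
W_+\xi:=(S^*\xi,0,(1-SS^*)^{1/2}\xi).
\]
Then $W_z^*W_-=R$, $W_+^*W_z=S$, and $W_+^*W_-=SR=V_+^*V_-$. By the last equation, $V_-\xi+V_+\eta\mapsto W_-\xi+W_+\eta$ identifies $M:=\overline{V_-H_-+V_+H_+}\subseteq K$ isometrically with a subspace of $K'$. Regard both $K$ and $K'$ as subspaces of
\[
(K\ominus M)\oplus M\oplus(K'\ominus M),
\]
and put $V_z:=W_z$. The range of $V_z$ is orthogonal to $K\ominus M$.

If $x<z$, then $x\le z_-$. The operator $V_x-V_-T_{z_-x}$ is annihilated by $V_-^*$ and by $V_+^*$, so its range lies in $K\ominus M$. Hence $V_z^*V_x=V_z^*V_-T_{z_-x}=RT_{z_-x}=T_{zx}$. Similarly, if $y>z$, then $V_y-V_+T_{yz_+}^*$ has range in $K\ominus M$, whence $V_y^*V_z=T_{yz_+}S=T_{yz}$.
\end{proof}

\begin{lemma}
\label{lem:square}
Let $\rho_T$ be contractive, and let $a_1,a_2\le b_1,b_2$ be four distinct elements of $P$. Then there are a Hilbert space $H$ and contractions $R_i:H_{a_i}\to H$ and $S_j:H\to H_{b_j}$ with $S_jR_i=T_{b_ja_i}$, such that the ranges of $R_1,R_2$ have dense span and $\ker S_1\cap\ker S_2=0$.
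\end{lemma}
\begin{proof}
The map $\Phi:M_2\to B(H_{a_1}\oplus H_{a_2},H_{b_1}\oplus H_{b_2})$ given by $(c_{ji})\mapsto(c_{ji}T_{b_ja_i})$ is contractive. Its $k$th amplification is $\Phi_k(c)=(c_{ji}\otimes T_{b_ja_i})$ for $c\in M_2(M_k)$. If $c$ is unitary, the cosine--sine decomposition \cite[\S VII.1]{B} gives
\[
c=(u_1\oplus u_2)\,c'\,(v_1\oplus v_2),
\]
where the $u_j,v_i\in M_k$ are unitary and all four blocks of $c'$ are diagonal. Up to a permutation of coordinates, $c'$ is a direct sum of $k$ unitaries in $M_2$. Therefore $\|\Phi_k(c)\|=\|\Phi_k(c')\|\le1$. The unit ball of $M_2(M_k)$ is the convex hull of its unitaries, so $\|\Phi\|_\cb\le1$.

Write $\Phi(c)=U^*(c\otimes1_H)V$ by Theorem~\ref{thm:factor}. The diagonal blocks $R_i$ of $V$ and $S_j$ of $U^*$ satisfy $S_jR_i=T_{b_ja_i}$. Finally, replace $H$ by the closed span of the ranges of the $R_i$, and then compress to the orthogonal complement, in this space, of the common kernel of the $S_j$.
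\end{proof}

\begin{proposition}
\label{prop:extend}
Let $P$ be a poset in whose completion every gap has exactly two lower covers and two upper covers, all in $P$. If $\rho_T$ is contractive, then $T$ extends to a diagram of contractions over $L(P)$.
\end{proposition}
\begin{proof}
For each $g\in L(P)$ we first choose a Hilbert space $H_g$ and contractions
\[
I_{gx}:H_x\to H_g\quad(x\in P,\ x\le g),\qquad O_{yg}:H_g\to H_y\quad(y\in P,\ y\ge g),
\]
such that $O_{yg}I_{gx}=T_{yx}$, the ranges of the $I_{gx}$ have dense span, and the $O_{yg}$ have trivial common kernel. For $g\in P$, use the spaces and maps of $T$. For $g\in\{0,1\}\setminus P$, take $H_g=0$; the equation is then vacuous. For a gap $g$, apply Lemma~\ref{lem:square} to its lower covers $a_1,a_2$ and upper covers $b_1,b_2$. For each $x$ pick $i$ with $x\le a_i$ and put $I_{gx}:=R_iT_{a_ix}$; for each $y$ pick $j$ with $b_j\le y$ and put $O_{yg}:=T_{yb_j}S_j$. Since $I_{ga_i}=R_i$ and $O_{b_jg}=S_j$, all three requirements hold.

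Now let $g<h$ in $L(P)$. There is $z\in P$ with $g\le z\le h$. Indeed, this is clear if $g$ or $h$ is in $P$, or if $(g,h)=(0,1)$; and if $g$ or $h$ is a gap, one of its covers will do. Put $\widetilde T_{hg}:=I_{hz}O_{zg}$, which is a contraction, and put $\widetilde T_{gg}:=1$. Clearly $\widetilde T$ extends $T$. For $x,y\in P$ with $x\le g<h\le y$,
\[
O_{yh}\widetilde T_{hg}I_{gx}=T_{yz}T_{zx}=T_{yx}=O_{yh}I_{hx}.
\]
As $y$ is arbitrary, $\widetilde T_{hg}I_{gx}=I_{hx}$. So for $g\le h\le l$, the operators $\widetilde T_{lh}\widetilde T_{hg}$ and $\widetilde T_{lg}$ agree on the range of each $I_{gx}$, and hence are equal.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:main}, (v) implies (i).
\end{corollary}
\begin{proof}
Let $\rho_T$ be contractive. The restriction of $T$ to $P_0$ defines a contractive representation of $\cA(P_0)$, so it has a dilation $V$ by Propositions~\ref{prop:extend} and~\ref{prop:dismantle}. If $x\in P$ is equivalent to $x_0\in P_0$, then $T_{x_0x}$ and $T_{xx_0}$ are mutually inverse contractions, hence unitaries. So $V_x:=V_{x_0}T_{x_0x}$ is a dilation of $T$, and Lemma~\ref{lem:local} applies.
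\end{proof}

\section{Diagrams without dilations}
\label{sec:obstructions}

A contractive representation without a dilation over a minor of $P$ is not enough for our purposes, since pulling back a diagram need not preserve contractivity. Instead, over each excluded minor we construct diagrams which have no dilation but are $m$-locally dilatable for arbitrarily large $m$.

\subsection{Tests}

Let $T$ be a system of finite-dimensional spaces $H_s$ over a finite poset $Q$. Let $\Gamma(T)$ be the Hermitian operator on $\bigoplus_sH_s$ whose $(s',s)$ block is $T_{s's}$ for $s\le s'$, and is zero for incomparable $s,s'$.

\begin{definition}
A \defn{test} is a family $Z$ of operators $Z_s:N\to H_s$, on a common finite-dimensional Hilbert space $N$, such that $Z_sZ_{s'}^*=0$ whenever $s,s'$ are incomparable. Its \defn{width} is $\max_s\rank Z_s$. Regarding $Z$ as an operator $N\to\bigoplus_sH_s$, we put
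\[
\langle T,Z\rangle:=\tr(\Gamma(T)ZZ^*)=\sum_s\|Z_s\|_2^2+2\operatorname{Re}\sum_{s<s'}\tr(Z_{s'}^*T_{s's}Z_s).
\]
\end{definition}

The next lemma is an instance of the usual duality for positive matrix completions; cf.\ \cite{PPS}.

\begin{lemma}
\label{lem:duality}
If $\langle T,Z\rangle\ge0$ for all tests $Z$ of width at most $m$, then $T$ is $m$-locally dilatable.
\end{lemma}
\begin{proof}
Let $E_s\subseteq H_s$ have dimension at most $m$, and let $\Gamma'$ be the compression of $\Gamma(T)$ to $\bigoplus_sE_s$. Consider the convex cone of operators $G+D$ on $\bigoplus_sE_s$, where $G\ge0$ and $D$ is Hermitian and supported on the blocks indexed by incomparable pairs. This cone is closed, because $\|G\|_1=\tr(G+D)$.

If $\Gamma'$ were outside the cone, there would be a Hermitian $Y$ with $\tr(\Gamma'Y)<0$ and $\tr((G+D)Y)\ge0$ for all such $G,D$. Then $Y\ge0$ and $Y$ vanishes at incomparable pairs. So $Z:=Y^{1/2}$ would be a test of width at most $m$ with $\langle T,Z\rangle<0$. Hence $\Gamma'=G+D$ for some $G,D$, and the block columns of $G^{1/2}$ dilate the compressed system.
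\end{proof}

\subsection{Expanders}

For a prime $p$, the group $\mathrm{PSL}_2(\mathbb F_p)$ acts doubly transitively on the projective line, hence irreducibly on the space $\C^p$ of functions on the line with sum zero. Let $u,v\in M_p$ be the unitaries representing the standard generators, of orders $3$ and $2$, of $\mathrm{PSL}_2(\mathbb Z)$. By Selberg's theorem, the corresponding Cayley graphs of $\mathrm{PSL}_2(\mathbb F_p)$ have a uniform spectral gap \cite[\S\S4.3--4.4]{L}. Applying this to the conjugation action on $M_p$, whose fixed vectors are the scalars, we get $\kappa>0$ such that
\begin{equation}
\label{eqn:gap}
\kappa\,\Bigl\|Y-\frac{\tr Y}{p}\,1\Bigr\|_2\le\|uYu^*-Y\|_2+\|vYv^*-Y\|_2\qquad\text{for all $p$ and all }Y\in M_p.
\end{equation}
(Such families are called quantum expanders; see \cite{Pi} for their use in operator space theory.) Let $\Pi_1,\Pi_2,\Pi_3$ be the spectral projections of $u$ for the cube roots of unity, and $\Pi_1',\Pi_2'$ those of $v$ for $\pm1$. Put
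\[
A:=\tfrac14(\Pi_1+2\Pi_2+3\Pi_3),\qquad B:=\tfrac14(\Pi_1'+2\Pi_2').
\]
Then $\frac14\le A,B\le\frac34$, and $u,v$ are polynomials in $A,B$ respectively, with coefficients independent of $p$.

We will consider sequences of matrices, where $p$ may vary along the sequence, and suppress the index. We write $X\approx X'$ to mean $\|X-X'\|_1\to0$.

\begin{lemma}
\label{lem:expander}
Let $X\in M_p$ be a sequence of positive matrices with bounded trace, such that $(\rank X)/p\to0$, $AX\approx XA$, and $BX\approx XB$. Then $X\approx0$.
\end{lemma}
\begin{proof}
We have $uXu^*\approx X\approx vXv^*$. The Powers--St\o rmer inequality $\|X^{1/2}-X'^{1/2}\|_2^2\le\|X-X'\|_1$ for positive matrices \cite[Lemma 4.1]{PS} shows that the right side of \eqref{eqn:gap} tends to $0$ for $Y:=X^{1/2}$. Also $\|(\tr Y/p)1\|_2\le((\rank X)/p)^{1/2}\|Y\|_2\to0$. So $\|X\|_1=\|Y\|_2^2\to0$.
\end{proof}

\subsection{The four configurations}

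\begin{proposition}
\label{prop:config}
Let $Q$ be one of $\bK_{3,2},\bK_{2,3},\bC_6,\bS_6$. There is $\delta>0$ such that for every prime $p$, there are subspaces $H_s$ ($s\in Q$) of a finite-dimensional Hilbert space $K$ with the following properties:
\begin{enumerate}
\item[(1)] The orthogonal projections $T_{s's}:H_s\to H_{s'}$, for $s\le s'$, form a diagram.
\item[(2)] Some nonzero test $Z$ satisfies $\sum_sZ_s=0$, the sum being taken in $B(N,K)$.
\item[(3)] Every test $Z$ of width at most $\delta p$ satisfies $\|\sum_sZ_s\|_2^2\ge\delta\sum_s\|Z_s\|_2^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Property (1) is automatic except for $\bS_6$, since the other posets have no three-element chains. Once the subspaces are defined, the failure of (3) for every $\delta$ would give a sequence of primes and tests with
\begin{equation}
\label{eqn:seq}
\sum_s\|Z_s\|_2^2=1,\qquad\Bigl\|\sum_sZ_s\Bigr\|_2\to0,\qquad\max_s\frac{\rank Z_s}{p}\to0.
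\end{equation}
In each case we contradict this by showing $Z_sZ_s^*\approx0$ for all $s$. We use $\|XX'\|_1\le\|X\|_2\|X'\|_2$ without comment.

\medskip
\emph{Case $Q=\bK_{3,2}$ or $\bK_{2,3}$.} Call the two antichains $\{a_1,a_2,a_3\}$ and $\{b_1,b_2\}$. Let $K:=\C^p$, and let $H_{a_i},H_{b_j}$ be the ranges of $\Pi_i,\Pi_j'$. For (2), take $Z_{a_i}:=\Pi_i$ and $Z_{b_j}:=-\Pi_j'$. Given \eqref{eqn:seq}, we have
\[
\sum_iZ_{a_i}Z_{a_i}^*=\Bigl(\sum_iZ_{a_i}\Bigr)\Bigl(\sum_iZ_{a_i}\Bigr)^*\approx\Bigl(\sum_jZ_{b_j}\Bigr)\Bigl(\sum_jZ_{b_j}\Bigr)^*=\sum_jZ_{b_j}Z_{b_j}^*.
\]
The left side commutes with $A$, and the right side with $B$. By Lemma~\ref{lem:expander}, both are $\approx0$.

\medskip
In the remaining two cases, $H_j$ will be the range of an operator $\iota_j:\C^p\to K$ with $1\le\iota_j^*\iota_j\le10$. Tests then have the form $Z_j=\iota_jz_j$, where $z_j:N\to\C^p$ and $z_iz_j^*=0$ for incomparable $i,j$. We put $X_j:=z_jz_j^*$; for (3) it suffices to deduce from \eqref{eqn:seq} that all $X_j\approx0$.

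\medskip
\emph{Case $Q=\bC_6$.} Label the elements by $j\in\mathbb Z/6$, so that distinct elements are comparable iff they are consecutive. Let $K:=\C^p\oplus\C^p$ and $\iota_j\xi:=(\xi,\Lambda_j\xi)$, where
\[
(\Lambda_1,\dotsc,\Lambda_6):=(0,\ A,\ 1,\ 1+B,\ 2,\ 3).
\]
The differences $D_j:=\Lambda_{j+1}-\Lambda_j$ are
\[
(D_1,\dotsc,D_6)=(A,\ 1-A,\ B,\ 1-B,\ 1,\ -3).
\]
They and their inverses are bounded independently of $p$.

For (2), let $e_1,\dotsc,e_5:(\C^p)^5\to\C^p$ be the coordinate maps, and put
\[
w_j:=D_j^{-1/2}e_j-\tfrac13\sum_{i=1}^5D_i^{1/2}e_i\qquad(1\le j\le5).
\]
Since $D_1+\dotsb+D_5=3$, we have $\sum_{j=1}^5D_jw_j=0$, and $w_iw_j^*=-\frac13$ for $i\ne j$. Put $z_1:=w_1$, $z_j:=w_j-w_{j-1}$ for $2\le j\le5$, and $z_6:=-w_5$. Then $\sum_jz_j=0$ and $\sum_j\Lambda_jz_j=-\sum_{j=1}^5D_jw_j=0$. If $i,j$ are incomparable, then $z_i,z_j$ involve disjoint sets of $w$'s and at least one of them is a difference, so $z_iz_j^*=0$. The test is nonzero because $z_1z_6^*=\frac13$.

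Now assume \eqref{eqn:seq}, and put $Y_j:=z_{j+1}z_j^*$. Both $\sum_iz_i$ and $\sum_i(\Lambda_i-\Lambda_j)z_i$ tend to $0$ in $\|\cdot\|_2$. Multiplying them on the right by $z_j^*$ gives
\begin{equation}
\label{eqn:cycle}
X_j+Y_j+Y_{j-1}^*\approx0,\qquad D_jY_j\approx D_{j-1}Y_{j-1}^*.
\end{equation}
For $j=6$ these give $Y_5^*\approx-3Y_6$ and $Y_6\approx\frac12X_6$. Since $X_j$ is Hermitian, the first relation also gives $Y_j-Y_j^*\approx Y_{j-1}-Y_{j-1}^*$. Hence $Y_j\approx Y_j^*$ for all $j$. The second relation now yields
\[
D_jY_j\approx D_6Y_6\approx-\tfrac32X_6\qquad\text{for all }j,
\]
and taking adjoints, $Y_jD_j\approx-\frac32X_6$. Therefore $D_jX_6\approx-\frac23D_jY_jD_j\approx X_6D_j$. Taking $j=1,3$ and using Lemma~\ref{lem:expander}, we get $X_6\approx0$. So all $Y_j\approx0$, and then all $X_j\approx0$ by \eqref{eqn:cycle}.

\medskip
\emph{Case $Q=\bS_6$.} Here $i,j$ are incomparable iff $|i-j|=1$. Let $K:=(\C^p)^3$ and
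\begin{align*}
\iota_1\xi&:=(\xi,0,0),&\iota_2\xi&:=(\xi,\xi,0),&\iota_4\xi&:=(\xi,A\xi,0),\\
\iota_6\xi&:=(0,0,\xi),&\iota_5\xi&:=(0,\xi,\xi),&\iota_3\xi&:=(0,B\xi,\xi).
\end{align*}
Then $T_{31},T_{51},T_{61},T_{62},T_{64}$ all vanish. The three-element chains are $135$, $136$, $146$, $246$, and for each of them both sides of the required identity $T_{kj}T_{ji}=T_{ki}$ are zero. This proves (1). The three coordinates of $\sum_jZ_j$ are
\[
z_1+z_2+z_4,\qquad w+w',\qquad z_6+z_5+z_3,\qquad\text{where }w:=z_2+Az_4,\quad w':=z_5+Bz_3.
\]

For (2), let $e_1,e_2,e_3:(\C^p)^3\to\C^p$ be the coordinate maps, and put
\begin{align*}
z_4&:=(A(1-A))^{-1/2}e_1,&z_2&:=e_2-Az_4,&z_1&:=-e_2-(1-A)z_4,\\
z_3&:=(B(1-B))^{-1/2}e_3,&z_5&:=-e_2-Bz_3,&z_6&:=e_2-(1-B)z_3.
\end{align*}
All three coordinates of $\sum_jZ_j$ vanish. We have $z_1z_2^*=z_5z_6^*=-1+1=0$, while $z_2z_3^*=z_3z_4^*=z_4z_5^*=0$ because $e_ie_j^*=0$ for $i\ne j$.

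Now assume \eqref{eqn:seq}. Then $wz_4^*\approx-w'z_4^*=0$ and $z_2z_4^*\approx-z_2(z_1+z_2)^*=-X_2$. Since $wz_4^*=z_2z_4^*+AX_4$, it follows that $AX_4\approx X_2$, and by taking adjoints that $AX_4\approx X_4A$. Moreover,
\[
ww^*\approx wz_2^*=X_2+Az_4z_2^*\approx(1-A)X_2\approx(1-A)AX_4.
\]
Thus $Aww^*\approx ww^*A$. The same argument with $j$ replaced by $7-j$ shows that $w'w'^*\approx(1-B)X_5\approx(1-B)BX_3$ and $Bw'w'^*\approx w'w'^*B$. But $ww^*\approx w'w'^*$, so Lemma~\ref{lem:expander} gives $ww^*\approx0$. Hence $X_2,X_3,X_4,X_5\approx0$. Finally, $\|z_1+z_2+z_4\|_2\to0$ and $\|z_6+z_5+z_3\|_2\to0$ give $X_1,X_6\approx0$.
\end{proof}

These diagrams do have dilations, namely the inclusions $H_s\subseteq K$. We now enlarge their maps slightly. By (2) this destroys all dilations, while by (3) it preserves local dilatability.

\begin{proposition}
\label{prop:gap}
If one of $\bK_{3,2},\bK_{2,3},\bC_6,\bS_6$ is a minor of $P$, then $\inf_k\alpha_k(P)>1$.
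\end{proposition}
\begin{proof}
Let $Q$ be the minor, witnessed by $\varphi:C\to Q$ and the sets $F_s$. Let $\delta$ and the diagrams $T$ (one for each $p$) be given by Proposition~\ref{prop:config}. For every test $Z$ we have
\[
\langle T,Z\rangle=\Bigl\|\sum_sZ_s\Bigr\|_2^2,
\]
because incomparable pairs contribute nothing to the right side. Fix an order-preserving injection $\nu$ of $Q$ into the chain $\{1,\dotsc,6\}$, and $t>1$ with $6(t^5-1)\le\delta$. Then
\[
T'_{s's}:=t^{\nu(s')-\nu(s)}T_{s's}
\]
is again a diagram, and
\[
|\langle T',Z\rangle-\langle T,Z\rangle|\le(t^5-1)\Bigl(\sum_s\|Z_s\|_2\Bigr)^2\le\delta\sum_s\|Z_s\|_2^2.
\]
By (3) and Lemma~\ref{lem:duality}, $T'$ is $\lfloor\delta p\rfloor$-locally dilatable.

Define a system $\widehat T$ over $P$ by placing $H_{\varphi(x)}$ at $x\in C$ and the zero space elsewhere, with $\widehat T_{yx}:=T'_{\varphi(y)\varphi(x)}$ for $x\le y$ in $C$. Since $C$ is convex, this is a diagram. Let $\rho_p$ be its representation.

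We claim that $\rho_p$ is $k$-contractive when $\delta p\ge2k|P|$. Given subspaces $E_x$ of dimension at most $2k$, the spaces $\sum_{x\in\varphi^{-1}(s)}E_x\subseteq H_s$ have dimension at most $\delta p$. Dilate the compression of $T'$ to these spaces, and restrict the resulting isometries to the $E_x$. This dilates the compression of $\widehat T$, so the claim follows from Lemma~\ref{lem:local}.

Suppose that $\alpha_k(P)\to1$. By the claim, $\|\rho_p\|_\cb\to1$ as $p\to\infty$. Corollary~\ref{cor:approx} gives operators $V_x$ with $V_y^*V_x=\widehat T_{yx}+o(1)$ for $x\le y$, where $o(1)$ refers to the operator norm. If $x,y\in F_s$ are comparable, then all four products $V_x^*V_x$, $V_x^*V_y$, $V_y^*V_x$, $V_y^*V_y$ equal $1+o(1)$, so $V_x-V_y=o(1)$. By connectedness this holds for all $x,y\in F_s$. Putting $W_s:=V_x$ for some fixed $x\in F_s$, and using the definition of a minor, we obtain
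\[
W_{s'}^*W_s=T'_{s's}+o(1)\qquad\text{for all }s\le s'\text{ in }Q.
\]
Consider the block operator
\[
G:=\bigl(t^{-|\nu(s')-\nu(s)|}\,W_{s'}^*W_s\bigr)_{s',s\in Q}.
\]
At comparable pairs it agrees with $\Gamma(T)$ up to $o(1)$. The scalar matrix $(t^{-|\nu(s')-\nu(s)|})$ is a principal submatrix of the Toeplitz matrix of a Poisson kernel, whose minimum is $\eta:=(t-1)/(t+1)$; so this scalar matrix is $\ge\eta$. The entrywise product of a positive scalar matrix with a positive block matrix is positive, whence $G\ge\eta\bigoplus_sW_s^*W_s\ge\eta-o(1)$. Taking the test $Z$ from (2), scaled so that $\tr(ZZ^*)=1$, we get
\[
\eta-o(1)\le\tr(GZZ^*)=\langle T,Z\rangle+o(1)=o(1).
\]
This is impossible, as $\eta>0$ does not depend on $p$.
\end{proof}

Proposition~\ref{prop:gap} is the implication (ii)$\implies$(iii). As (i) gives $\alpha_k(P)=1$ for all $k$, the proof of Theorem~\ref{thm:main} is complete.

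\section{Decidability and examples}
\label{sec:decidability}

\begin{corollary}
Given a finite preordered set $P$, one can decide in polynomial time whether every contractive representation of $\cA(P)$ is completely contractive.
\end{corollary}
\begin{proof}
Conditions (b) and (c) quantify over a bounded number of elements, so they can be checked by exhaustion. For (a), form the bipartite graph on $P\times\{0,1\}$ in which $(x,0)$ is adjacent to $(y,1)$ iff $x\le y$. Crowns correspond to induced cycles of length at least $6$. Such a cycle exists iff there is an induced path $v_1v_2v_3v_4$ for which $v_1,v_4$ remain connected after deleting $v_2,v_3$ and all their neighbors other than $v_1,v_4$; indeed, a shortest connecting path then closes up an induced cycle. This too can be checked in polynomial time.
\end{proof}

\begin{example}
Every contractive representation of $\cA(\bS_n)$ is completely contractive iff $n\le5$. For $n\ge6$, the poset $\bS_6$ is a convex subset of $\bS_n$. For $n\le5$, the six-point minors are too large to occur, and $\bK_{3,2}$ or $\bK_{2,3}$ could only occur as $\bS_5$ itself, which has no three-element antichain.

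Since $\bS_6$ also has no three-element antichain, it satisfies (a) and (b). Thus condition (c) cannot be omitted from Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $P$ consist of nonempty antichains of sizes $n_1,\dotsc,n_r$, each entirely below the next. Then $\cA(P)$ is the algebra of block triangular matrices whose diagonal blocks are diagonal. If $a_1,a_2\le b_1,b_2$ has no interpolant, then the $a_i$ are distinct elements of one level and the $b_j$ are distinct elements of the next, so (c) holds. So does (a): a crown contains an element incomparable with both members of a comparable pair, which cannot happen in $P$. Only (b) remains, and we conclude that every contractive representation of $\cA(P)$ is completely contractive iff for each $i<r$, either $\min(n_i,n_{i+1})=1$ or $n_i=n_{i+1}=2$.
\end{example}

\begin{thebibliography}{PPW}

\bibitem[Aj]{Aj} M.~Ajtai, \emph{On a class of finite lattices}, Period. Math. Hungar. \textbf{4} (1973), 217--220.

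\bibitem[Ar]{A} W.~B.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem[B]{B} R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem[C]{C} R.~Chen, \emph{Amalgamable diagram shapes}, J. Symb. Log. \textbf{84} (2019), 88--101.

\bibitem[DP]{DP} B.~A.~Davey and H.~A.~Priestley, \emph{Introduction to Lattices and Order}, 2nd ed., Cambridge University Press, 2002.

\bibitem[D]{D} K.~R.~Davidson, \emph{When locally contractive representations are completely contractive}, J. Funct. Anal. \textbf{128} (1995), 186--225.

\bibitem[DK]{DK} K.~R.~Davidson and E.~G.~Katsoulis, \emph{Dilation theory, commutant lifting and semicrossed products}, Doc. Math. \textbf{16} (2011), 781--868.

\bibitem[DPP]{DPP} K.~R.~Davidson, V.~I.~Paulsen and S.~C.~Power, \emph{Tree algebras, semidiscreteness, and dilation theory}, Proc. London Math. Soc. (3) \textbf{68} (1994), 178--202.

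\bibitem[Do]{Do} A.~P.~Donsig, \emph{Dilations of limit algebras and interpolating spectrum}, Pacific J. Math. \textbf{184} (1998), 75--93.

\bibitem[KR]{KR} D.~Kelly and I.~Rival, \emph{Crowns, fences, and dismantlable lattices}, Canad. J. Math. \textbf{26} (1974), 1257--1271.

\bibitem[L]{L} A.~Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures}, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem[MM]{MM} M.~J.~McAsey and P.~S.~Muhly, \emph{Representations of non-self-adjoint crossed products}, Proc. London Math. Soc. (3) \textbf{47} (1983), 128--144.

\bibitem[MS]{MS} P.~S.~Muhly and B.~Solel, \emph{Hilbert modules over operator algebras}, Mem. Amer. Math. Soc. \textbf{117} (1995), no.~559.

\bibitem[P]{P} V.~I.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Studies in Advanced Mathematics 78, Cambridge University Press, 2002.

\bibitem[PP]{PP} V.~I.~Paulsen and S.~C.~Power, \emph{Tensor products of non-self-adjoint operator algebras}, Rocky Mountain J. Math. \textbf{20} (1990), no.~2.

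\bibitem[PPS]{PPS} V.~I.~Paulsen, S.~C.~Power and R.~R.~Smith, \emph{Schur products and matrix completions}, J. Funct. Anal. \textbf{85} (1989), 151--178.

\bibitem[PPW]{PPW} V.~I.~Paulsen, S.~C.~Power and J.~D.~Ward, \emph{Semi-discreteness and dilation theory for nest algebras}, J. Funct. Anal. \textbf{80} (1988), 76--87.

\bibitem[Pi]{Pi} G.~Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219.

\bibitem[PS]{PS} R.~T.~Powers and E.~St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\end{thebibliography}

\end{document}
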